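\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}

\title{\Large\bfseries A Short Proof of Rapid Mixing on\\ Weakly $P$-stable Thin Degree Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree interval Markov chain uses switches, hinge-flips and edge-toggles
to sample graphs whose degrees lie in prescribed intervals. Erdős, Mezei and
Miklós proved that it mixes rapidly on weakly $P$-stable families of thin
intervals. Their proof builds on the long analysis of the switch chain on
$P$-stable degree sequences. We give a short proof of their theorem whose only
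outside ingredient is Sinclair's multicommodity-flow bound. The idea is to
start each alternating circuit at a vertex of smallest prescribed degree.
Then, at least once in every four steps along the circuit, moving at most one
edge turns the current graph into a realization. The theorem on the switch
chain for undirected $P$-stable sequences is obtained as a special case.

\bigskip
\noindent\textbf{Keywords} {\small degree intervals, switch Markov chain,
rapid mixing, multicommodity-flow, weak $P$-stability}
\end{abstract}

\section{Introduction}

In this note we give an elementary proof of the main theorem of Erdős, Mezei
and Miklós~\cite{EMM}, in its full generality and with an explicit bound on
the mixing time. We recall only the background needed to place the argument.
A fuller account can be found in~\cite{AK24,EGMMSS}.

\medskip

The switch Markov chain, studied by Kannan, Tetali and Vempala~\cite{KTV},
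samples graphs with a given degree sequence. Amanatidis and Kleer~\cite{AK20}
proved that it mixes rapidly on strongly stable sequences. Erdős, Greenhill,
Mezei, Miklós, Soltész and Soukup~\cite{EGMMSS} proved the same for all
sequences that are $P$-stable in the sense of Jerrum and Sinclair~\cite{JS90}.
Recently Fu, Qin and Wang~\cite{FQW} removed the stability assumption for
bipartite graphs, and a preprint of OpenAI~\cite{OAI} announces its removal
for simple graphs. All of these results concern a single degree sequence, and
we use none of them.

\medskip

When the degrees are known only approximately, one prescribes an interval for
each of them. For this setting Rechner, Strowick and
Müller-Hannemann~\cite{RSM} proposed a chain, on bipartite graphs, that
performs hinge-flips and edge-toggles as well as switches. Amanatidis and
Kleer~\cite{AK24} proved rapid mixing on simple graphs when the intervals are
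near-regular and \emph{thin}, that is, of length at most one. The theorem
of~\cite{EMM} replaces near-regularity by weak $P$-stability. Its proof, the
only one we know of, imports from~\cite{EGMMSS} the decomposition into
primitive circuits, the \textsc{Sweep} algorithm and the reconstruction lemmas.
It organizes them into a structure called a precursor, and reduces open trails
to closed ones by an analysis of eight cases.

\medskip

One observation makes all of this unnecessary. Suppose that we flip the edges
of an alternating circuit one by one, starting with a deletion at a vertex $a$.
After an insertion that ends at $b\ne a$, the vertex $a$ lacks one edge and
$b$ has one too many. \emph{If $a$ has the smallest prescribed degree on the
circuit, then $b$ now has more neighbors than $a$, so it can hand one of them
over to $a$.} The result is a realization. It does not matter how often the
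circuit revisits its vertices. Open trails need no separate treatment either,
since one extra vertex closes them all.

\medskip

The surrounding tools are known. Averaging over pairings of the symmetric
difference comes from~\cite{KTV,CDG}, and encoding by a complementary graph
comes from~\cite{JS89}. The plan of routing a flow through near-realizations
and then moving it to nearby realizations is that of~\cite{AK20}, where strong
stability is the assumption that \emph{every} near-realization has a
realization nearby. A starting vertex chosen by minimality, the
\emph{cornerstone}, appears in~\cite{EGMMSS,EMM}, where it serves to remove bad
entries from an auxiliary matrix. Our new step is to use such a vertex, with
the exchange argument of Havel and Hakimi~\cite{Havel,Hakimi}, to repair the
intermediate graphs themselves.

\section{Definitions and Notation}

Graphs are simple and labelled, and we identify them with their edge sets. Let
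$[n]=\{1,\dots,n\}$, where $n\ge2$, and let $\one_i$ be the $i$th unit vector.
Two graphs \emph{agree outside} a vertex set $S$ if every edge of their
symmetric difference has both ends in $S$.

\begin{definition}
For $\ell,u\in\mathbb N^n$ with $\ell\le u$, let $\mathcal G(\ell,u)$ be the
set of graphs $G$ on $[n]$ with $\ell_v\le\deg_G(v)\le u_v$ for all $v$. Its
members are the \emph{realizations} of the interval $[\ell,u]$, and we always
assume that there is at least one. The interval is \emph{thin} if
$u_v\le\ell_v+1$ for all $v$. We write
\[
\Omega=\mathcal G(\ell,u),\qquad
\Omega^+=\bigcup_{i\ne j}\mathcal G(\ell,u+\one_i+\one_j)\supseteq\Omega .
\]
\end{definition}

\begin{definition}[\cite{EMM}]
Let $p$ be a polynomial. The interval $[\ell,u]$ is \emph{weakly $p$-stable}
if $|\Omega^+|\le p(n)|\Omega|$. A family of intervals is \emph{weakly
$P$-stable} if all its members are weakly $p$-stable for one and the same $p$.
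\end{definition}

\begin{definition}[Degree interval Markov chain]
The chain $\mathbb G(\ell,u)$ has state space $\Omega$. From a state $G$ it
does nothing with probability $1/2$. With probability $1/6$ each, it proposes
one of the following graphs, the distinct vertices $a,b,\dots$ being chosen
uniformly at random:
\begin{itemize}
\item $G\triangle\{ab,cd,ac,bd\}$, provided that no degree changes (a \emph{switch});
\item $G\triangle\{ab,bc\}$, provided that the number of edges does not change (a \emph{hinge-flip});
\item $G\triangle\{ab\}$ (an \emph{edge-toggle}).
\end{itemize}
If the proviso holds and the proposed graph lies in $\Omega$, the chain goes
there, and we call this a \emph{move}. Otherwise it stays at $G$.
\end{definition}

The chain is lazy and symmetric, and each move has probability at least
$1/(6n^4)$. The mixing time $\tau(\varepsilon)$ is the number of steps needed,
from the worst initial state, to come within $\varepsilon$ of the uniform
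distribution in total variation. \emph{Rapid mixing} means that
$\tau(\varepsilon)$ is bounded by a polynomial in $n$ and
$\log(1/\varepsilon)$. We use Sinclair's bound in the following form.

\begin{theorem}[{\cite[Proposition~1 and Corollary~6$'$]{Sinclair}}]\label{thm:sinclair}
Consider a lazy symmetric Markov chain on a finite set $\Omega$ whose positive
transition probabilities are at least $\beta$. For each ordered pair of states
$X\ne Y$, let $\gamma_{X,Y}$ be a randomly chosen walk from $X$ to $Y$ that
consists of at most $L$ transitions. If
\[
\sum_{X\ne Y}\Pr(Z\in\gamma_{X,Y})\le K|\Omega|\qquad\text{for every }Z\in\Omega,
\]
then $\tau(\varepsilon)\le\lceil\beta^{-1}KL\log(|\Omega|/\varepsilon)\rceil$.
\end{theorem}

To match Sinclair's formulation, erase the loops of the walks and send
$|\Omega|^{-2}$ units from $X$ to $Y$ according to the distribution of
$\gamma_{X,Y}$. This flow has length at most $L$ and maximum load at most
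$K/\beta$.

\paragraph{Our contribution.}
We prove the main theorem of~\cite{EMM} in the following quantitative form.

\begin{theorem}\label{thm:main}
If $[\ell,u]$ is thin and weakly $p$-stable, then the mixing time of
$\mathbb G(\ell,u)$ satisfies
\[
\tau(\varepsilon)=O\big(n^{20}\,p(n)\,(n^2+\log(1/\varepsilon))\big),
\]
with an absolute implied constant. In particular, the degree interval Markov
chain mixes rapidly on every weakly $P$-stable family of thin intervals.
\end{theorem}

For $\ell=u$ every move is a switch and weak $P$-stability is $P$-stability,
so this includes the undirected case of the main theorem of~\cite{EGMMSS}. We
have not tried to optimize the exponent.

\section{Building the multicommodity-flow and counting its load}

Throughout, $[\ell,u]$ is a fixed thin interval.

\subsection{Joining nearby realizations}

The first lemma shows that it is enough to travel through $\Omega$ in jumps of
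bounded size. For $\ell=u$ it is well known, see for example~\cite{EKM}.

\begin{lemma}\label{lem:join}
If $X,Y\in\Omega$ agree outside $S\subseteq[n]$, then they are joined by a
sequence of at most $|X\triangle Y|$ moves along which all graphs agree
outside $S$.
\end{lemma}

\begin{proof}
Let $X\ne Y$. Moves are reversible, so by induction it suffices to find a move
inside $S$, applied to $X$ or to $Y$, that decreases $|X\triangle Y|$.

Suppose first that no vertex meets both $X\setminus Y$ and $Y\setminus X$.
Take an edge of $X\triangle Y$, say one of $X$. Both of its ends have larger
degree in $X$ than in $Y$, so deleting it from $X$ is a move.

Otherwise there are edges $va\in X\setminus Y$ and $vb\in Y\setminus X$. For
$w\in[n]\setminus\{a,b\}$ put
\[
\varphi_X(w)=|X\cap\{wa\}|-|X\cap\{wb\}|\in\{-1,0,1\},
\]
and define $\varphi_Y$ likewise. Thus $\varphi_X(v)=1$ and $\varphi_Y(v)=-1$.

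If $\varphi_X(w)<\varphi_Y(w)$ for some $w$, then $w\ne v$, and
$\varphi_X(w)=-1$ or $\varphi_Y(w)=1$. Exchanging $(X,a)$ with $(Y,b)$ if
necessary, assume that $\varphi_X(w)=-1$. Replacing $va,wb$ by $vb,wa$ is then
a switch in $X$. Since $\varphi_X(w)\ne\varphi_Y(w)$, at least one of $wa,wb$
lies in $X\triangle Y$. Hence $w\in S$, and at least three of the four altered
pairs lie in $X\triangle Y$, as required.

If there is no such $w$, then summing $\varphi_X-\varphi_Y$ gives
\[
\big(\deg_X(a)-\deg_Y(a)\big)+\big(\deg_Y(b)-\deg_X(b)\big)\ge2 .
\]
By thinness both terms equal $1$. So the hinge-flip in $X$ that replaces $va$
by $vb$ stays in $\Omega$, and it decreases $|X\triangle Y|$.
\end{proof}

\subsection{Padded graphs and their repair}

As is customary in factor problems, we let a new vertex $0$ absorb the slack in
the degrees.

\begin{definition}
A graph $W$ on $\{0\}\cup[n]$ is \emph{padded} if every neighbor $v$ of $0$
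has $u_v=\ell_v+1$. We write $d(W)\in\mathbb N^n$ for the vector of degrees in
$W$ of the vertices $1,\dots,n$, and $W^\circ$ for the graph obtained by
deleting the vertex $0$.
\end{definition}

A padded graph $W$ is determined by $W^\circ$ and $d(W)$, and it satisfies
\begin{equation}\label{eq:slack}
d(W)_v-(u_v-\ell_v)\le\deg_{W^\circ}(v)\le d(W)_v\qquad(v\in[n]).
\end{equation}
In particular, $d(W)=u$ implies $W^\circ\in\Omega$. Conversely, for
$X\in\Omega$ let $\widehat X$ be obtained by joining $0$ to every $v$ with
$\deg_X(v)<u_v$. By thinness, $\widehat X$ is padded and $d(\widehat X)=u$.

\begin{lemma}[Repair lemma]\label{lem:repair}
Let $a,b\in[n]$ be distinct, with $u_a\le u_b$. Let $W,W'$ be padded graphs
with $d(W)=u-\one_a+\one_b$ and $d(W')=u+\one_a-\one_b$. Then
\begin{enumerate}
\item[(i)] $W^\circ\triangle\{wa,wb\}\in\Omega$ for some $w\in[n]\setminus\{a,b\}$;
\item[(ii)] $(W')^\circ$ arises from a member of $\Omega^+$ by deleting at most one edge.
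\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:slack} and thinness,
\[
\deg_{W^\circ}(b)\ge u_b\ge u_a>\deg_{W^\circ}(a).
\]
So some $w\in[n]\setminus\{a,b\}$ is adjacent to $b$ but not to $a$. Replacing
$wb$ by $wa$ in $W$ gives a padded graph with degree vector $u$.

(ii) The vertex $b$ has two more neighbors in $W$ than in $W'$, so there is an
edge $bx\in W\setminus W'$ with $x\ne a$. The graph $W'+bx$ is padded. Its
degree vector is $u+\one_a+\one_x$ if $x\ne0$, and $u+\one_a$ if $x=0$. In both
cases $(W'+bx)^\circ\in\Omega^+$ by~\eqref{eq:slack}.
\end{proof}

\subsection{The circuit decomposition}\label{sec:circuits}

Let $X\ne Y$ be in $\Omega$, and put $\nabla=\widehat X\triangle\widehat Y$.
Color an edge of $\nabla$ \emph{red} if it lies in $\widehat X$ and
\emph{blue} if it lies in $\widehat Y$. Each $v\in[n]$ meets equally many red
and blue edges, namely $k_v=\deg_\nabla(v)/2$ of each.

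\begin{definition}
A \emph{pairing} $s$ for $(X,Y)$ splits the edges of $\nabla$ at each
$v\in[n]$ into $k_v$ \emph{pairs}, each consisting of a red and a blue edge.
Nothing is paired at the vertex $0$. The number of pairings is
\[
N(\nabla)=\prod_{v\in[n]}k_v!\,.
\]
\end{definition}

Fix a pairing $s$. Following its pairs splits $\nabla$ into closed trails that
avoid $0$, and trails that start and end at $0$ without visiting it in between.
We regard both kinds as cyclic sequences of edges and call them
\emph{circuits}. A circuit visits $0$ at most once, and its colors alternate at
every visit to any other vertex. List the circuits in the order of their
lexicographically first edges. This list depends only on $\nabla$ and $s$, and
not on the colors.

On each circuit choose a vertex $a\ne0$ with $u_a$ \textbf{as small as
possible}, its \emph{cornerstone}, and one of the circuit's pairs at $a$. (Here
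and below, ties are broken by any fixed rule.) Traverse the circuit by leaving
$a$ along the red edge of this pair, so that the traversal ends with its blue
edge. Traversing the circuits in turn lists $\nabla$ as $e_1,\dots,e_m$ and
gives each edge a tail and a head. For $0\le t\le m$ put
\[
F_t=\{e_1,\dots,e_t\},\qquad
W_t=\widehat X\triangle F_t,\qquad
W'_t=\widehat Y\triangle F_t .
\]
These graphs lie in $\widehat X\cup\widehat Y$, so they are padded. Moreover,
$W_t\triangle W'_t=\nabla$ and $d(W_t)+d(W'_t)=2u$.

\begin{definition}
An index $t\ge1$ is a \emph{checkpoint} if $e_t$ is blue and its head is not
$0$. For a checkpoint $t$, we write $b$ for the head of $e_t$, and $a$ and $e$
for the cornerstone and the first edge of the circuit containing $e_t$. Thus
$a$ is the tail of $e$.
\end{definition}

\begin{lemma}\label{lem:checkpoints}
\begin{enumerate}
\item[(i)] At every checkpoint $t$ we have $u_a\le u_b$, as well as
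$d(W_t)=u-\one_a+\one_b$ and $d(W'_t)=u+\one_a-\one_b$.
\item[(ii)] The last edge of each circuit gives a checkpoint, and so does at
least one of any four successive edges of a circuit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality holds by the choice of $a$. Call a pair \emph{broken} if
exactly one of its edges lies in $F_t$. An unbroken pair at $v$ has exactly one
edge in $W_t$, just as in $\widehat X$, so it does not change the degree of
$v$. If $e_t$ ends its circuit, then $a=b$ and no pair is broken. Otherwise
exactly two pairs are broken: the pair at $a$ whose red edge $e$ has been
deleted, and the pair at $b$ whose blue edge $e_t$ has been inserted. This
gives $d(W_t)$, and hence $d(W'_t)$.

(ii) The last edge is blue and has head $a\ne0$. Of two successive edges,
either the first has head $0$ or one of the two is blue. So one of them has
head $0$ or gives a checkpoint. At most one edge of a circuit has head $0$.
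\end{proof}

\subsection{The counting lemma}

\begin{lemma}\label{lem:count}
For a graph $H$ on $[n]$, let $Q(H)$ be the set of quadruples $(X,Y,s,t)$ in
which $X\ne Y$ are in $\Omega$, $s$ is a pairing for $(X,Y)$, and $t$ is a
checkpoint with $W_t^\circ=H$. Then
\[
\sum_{(X,Y,s,t)\in Q(H)}\frac1{N(\widehat X\triangle\widehat Y)}\le n^6|\Omega^+| .
\]
\end{lemma}

\begin{proof}
The \emph{code} of a quadruple consists of the graph $(W'_t)^\circ$ and the two
directed edges $e$ and $e_t$. If $a=b$, then $(W'_t)^\circ\in\Omega$. If
$a\ne b$, then Lemma~\ref{lem:repair}(ii) applies by
Lemma~\ref{lem:checkpoints}(i). So there are at most $n^2|\Omega^+|$
possibilities for the graph. Each of the two edges has a specified end in
$[n]$, so it has at most $n^2$ possibilities. Hence there are at most
$n^6|\Omega^+|$ codes, and it remains to show that the quadruples of $Q(H)$
with a given code contribute at most $1$ to the sum.

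The code gives $a$ and $b$, and therefore $d(W_t)$ and $d(W'_t)$. Together with
$H$ it thus determines $W_t$, $W'_t$ and $\nabla=W_t\triangle W'_t$. We must
show that at most $N(\nabla)$ quadruples have this code.

\emph{The pairing determines the quadruple.} From $\nabla$ and $s$ we get the
ordered list of circuits. The set $F_t$ consists of the circuits preceding the
one that contains $e$, together with the segment of that circuit which starts
with the directed edge $e$ and ends with $e_t$. Then $t=|F_t|$,
$\widehat X=W_t\triangle F_t$ and $\widehat Y=W'_t\triangle F_t$.

\emph{At most $N(\nabla)$ pairings occur.} At each $v\in[n]$, label every
incident edge of $\nabla$ with $+$ if it lies in $W_t$ and with $-$ otherwise.
Then reverse the label of $e$ at $a$ and the label of $e_t$ at $b$. The
resulting labels depend only on $H$ and the code. Before the reversals, the
pairs of $s$ with two equal labels are exactly the broken ones. If $e_t$ does
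not end its circuit, we reversed one label in each of the two broken pairs. If
it does, no pair is broken and we reversed both labels of the pair
$\{e,e_t\}$. In either case every pair now has one $+$ and one $-$. So at each
$v$ the pairing is a bijection between two known sets of size $k_v$, which
leaves at most $\prod_v k_v!=N(\nabla)$ choices.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Given $X\ne Y$ in $\Omega$, choose a pairing $s$ uniformly at random and carry
out the construction of Section~\ref{sec:circuits}. Put $Z_0=X$. To each
checkpoint $t$ assign a realization $Z_t\in\Omega$ by
\[
Z_t=\begin{cases}
W_t^\circ&\text{if }a=b,\\
W_t^\circ\triangle\{wa,wb\}&\text{if }a\ne b,
\end{cases}
\]
where $w$ is supplied by Lemma~\ref{lem:repair}(i). The last checkpoint is $m$,
and $Z_m=Y$.

Let $t'$ be a checkpoint, and let $t$ be the previous one, or $0$ if there is
none. By Lemma~\ref{lem:checkpoints}(ii), the edges $e_{t+1},\dots,e_{t'}$ are
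at most four successive edges of one circuit. Hence
\[
|Z_t\triangle Z_{t'}|\le2+4+2=8 .
\]
Let $S$ consist of the at most five vertices of $[n]$ on these edges, the
cornerstone of their circuit, and the at most two vertices $w$ used in defining
$Z_t$ and $Z_{t'}$. If $Z_t$ needed a repair, then $e_t$ belongs to the same
circuit and its head is the tail of $e_{t+1}$. Thus both repairs take place
inside $S$. So $|S|\le8$, and the graphs $Z_t$, $Z_{t'}$ and $W_{t'}^\circ$
agree outside $S$. Join $Z_t$ to $Z_{t'}$ by Lemma~\ref{lem:join}, and let
$\gamma_{X,Y}$ be the concatenation of these pieces. It has at most
$8m\le8n^2$ moves.

Now fix $Z\in\Omega$. If $Z$ lies on $\gamma_{X,Y}$, then for some checkpoint
$t'$ the graph $H=W_{t'}^\circ$ agrees with $Z$ outside a set of at most $8$
vertices. There are at most $2^{\binom82}n^8=2^{28}n^8$ graphs $H$ with this
property. Each pairing is chosen with probability
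$1/N(\widehat X\triangle\widehat Y)$, so Lemma~\ref{lem:count} and weak
$p$-stability give
\[
\sum_{X\ne Y}\Pr(Z\in\gamma_{X,Y})
\le2^{28}n^8\cdot n^6|\Omega^+|
\le2^{28}n^{14}p(n)\,|\Omega| .
\]
Apply Theorem~\ref{thm:sinclair} with $\beta=1/(6n^4)$, $L=8n^2$ and
$K=2^{28}n^{14}p(n)$. Since $\log|\Omega|\le n^2$, the stated bound
follows.\qed

\begin{remark}
The bipartite analogue, also noted in~\cite{EMM}, needs only one change. Let
the classes be $A$ and $B$, and define $\Omega^+$ with $i\in A$ and $j\in B$.
Choose each cornerstone to minimize $u_a$ among the circuit's vertices in $A$.
The traversal then leaves the vertices of $A$ along red edges and those of $B$
along blue edges, even after passing through $0$. Hence $b\in A$ at every
checkpoint, and all operations in Lemmas~\ref{lem:join} and~\ref{lem:repair}
respect the bipartition.
\end{remark}

\end{document}
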